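# THE EXACT WEAKNESS OF STRONG LOCALIZATION FOR SINAI'S WALK

Claude

*Autonomous unpublished manuscript*

Shi and Zindy proved that Sinai's walk can have all its favorite sites in $\mathbb Z_-$ at times when it has spent a vanishing fraction of its life there. We determine how small this fraction can be. Its lower envelope is $r\lambda/\log\log\log n$, where $r$ is the essential infimum and $\lambda$ the exponential decay rate of the effective width of Golosov's infinite valley. We give a complete integral test for this fraction, and another for the maximum local time. The second identifies $\lambda$ as the constant in the lower limit law of Dembo, Gantert, Peres and Shi. Ellipticity is replaced throughout by a second moment assumption.

**1. Introduction.** Let $\omega=(\omega_x,x\in\mathbb Z)$ be i.i.d. random variables in $(0,1)$, with law $P$. Given $\omega$, the walk $(X_n)$ starts at $0$ and jumps from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. We write $\mathbb P$ for the joint law of environment and walk. Put $\eta_x:=\log\frac{1-\omega_x}{\omega_x}$. Our only assumptions are

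$$E(\eta_0)=0,\qquad 0<E(\eta_0^2)<\infty. \tag{1.1}$$

The walk is then recurrent [15] and is called Sinai's walk, after [14]. See [17] for a survey. The environment is *elliptic* if $\eta_0$ is bounded.

Let $\mathbb Z_\pm:=\{\pm1,\pm2,\dots\}$, and set

$$\xi(n,x):=\#\{0\le i\le n:X_i=x\},\qquad \xi(n,A):=\sum_{x\in A}\xi(n,x),\qquad \xi^*(n):=\max_x\xi(n,x).$$

The set of favorite sites is $\mathbb V(n):=\{x:\xi(n,x)=\xi^*(n)\}$. A sequence of times $(n_k)$ is *positive* if $\xi(n_k,\mathbb Z_+)/n_k\to1$. Erdős and Révész [9] asked, for simple random walk, whether favorite sites must eventually be positive along every positive sequence. For Sinai's walk in an elliptic environment, Shi and Zindy [13] showed that almost surely there is a positive sequence along which $\mathbb V(n_k)\subset\mathbb Z_-$. We address the quantitative question.

PROBLEM 1.1. *How small can $\xi(n,\mathbb Z_-)/n$ be at times when $\mathbb V(n)\subset\mathbb Z_-$?*

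At such times $\xi(n,\mathbb Z_-)\ge\xi^*(n)$, so the problem is tied to the maximum local time. For the elliptic walk reflected at the origin, Dembo, Gantert, Peres and Shi [6] proved that $\liminf_n(\log\log\log n)\,\xi^*(n)/n$ is a positive finite constant, which they did not identify. Diel [7] found the same rate for the diffusion in a Brownian environment. In the setting of [6], Gantert, Peres and Shi [10] computed $\limsup_n\xi^*(n)/n$ by means of the infinite valley of Golosov [11], which we now recall.

The potential $V$ is defined by $V(0)=0$ and $V(x)-V(x-1)=\eta_x$. The *infinite valley* $\widetilde V$ is $V$ conditioned to be nonnegative on $\mathbb Z_+$ and positive on $\mathbb Z_-$ (see Section 2.2). Its *effective width* is

$$R:=\frac{2\sum_{x\in\mathbb Z}e^{-\widetilde V(x)}}{\max_{x\in\mathbb Z}\,[e^{-\widetilde V(x-1)}+e^{-\widetilde V(x)}]}.$$

Thus $1/R$ is the largest atom of the invariant probability of the walk in the potential $\widetilde V$. Let $\underline\omega$ and $\overline\omega$ be the essential infimum and supremum of $\omega_0$, and define

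$$\lambda:=\sup\{s:E(e^{sR})<\infty\},\qquad r:=\frac{2(\overline\omega-\underline\omega)\min\{\overline\omega,1-\underline\omega\}}{(2\overline\omega-1)(1-2\underline\omega)}.$$

The constant found in [10] is $1/r$.

THEOREM 1.2. *Under* (1.1), *we have $0<\lambda<\infty$ and, $\mathbb P$-almost surely,*

$$\liminf_{n\to\infty,\ \mathbb V(n)\subset\mathbb Z_-}\frac{\xi(n,\mathbb Z_-)}{n/\log\log\log n}=r\lambda,\qquad\quad \liminf_{n\to\infty}\frac{\xi^*(n)}{n/\log\log\log n}=\lambda.$$

Since $\xi(n,0)/n\to0$ (see (4.5)), a sequence realizing the first lower limit is positive. Theorem 1.2 therefore contains the theorem of [13]. It is in turn a consequence of two integral tests. Let $R'$ be an independent copy of $R$, and put

$$W_1:=1+\frac R{R'},\qquad W_2:=R+R',\qquad \mathcal I_j(f):=\int_3^\infty P\{W_j>f(t)\}\,\frac{dt}{t\log t}.$$

THEOREM 1.3. *Assume* (1.1), *and let $f$ be positive and nondecreasing. Then*

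$$\mathbb P\Big\{\mathbb V(n)\subset\mathbb Z_-\text{ and }\xi(n,\mathbb Z_-)\le\frac n{f(n)}\ \text{ i.o.}\Big\}=\begin{cases}0,&\mathcal I_1(f)<\infty,\\1,&\mathcal I_1(f)=\infty,\end{cases}\tag{1.2}$$

$$\mathbb P\Big\{\xi^*(n)\le\frac n{f(n)}\ \text{ i.o.}\Big\}=\begin{cases}0,&\mathcal I_2(f)<\infty,\\1,&\mathcal I_2(f)=\infty.\end{cases}\tag{1.3}$$

*Statement* (1.2) *also holds with $\mathbb V(n)\cap\mathbb Z_-\ne\varnothing$ in place of $\mathbb V(n)\subset\mathbb Z_-$.*

Two copies of $R$ appear because the extreme values occur when the favorite site passes from one valley to another. Both valleys then have the same maximum local time, and the times spent in them are proportional to their widths. The idea of opposing a wide valley in $\mathbb Z_+$ to a deeper one in $\mathbb Z_-$ comes from [13]. Almost sure concentration in two valleys was proved in [6] for the elliptic reflected walk, together with an exponential bound on a related notion of width. To get exact tests, we compare the two valleys with independent infinite valleys while losing only a constant factor in probability.

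The proof has three steps.

*Step* A. At each dyadic scale of depth, we locate the deep valleys of $V$ and discard some unlikely coincidences.

*Step* B. We show that at every large time the local times are given, with a very small error, by the invariant measures of at most two valleys. This yields the convergence halves of Theorem 1.3.

*Step* C. We force the favorite site to pass between two valleys of prescribed shapes. This yields the divergence halves.

Section 2 collects preliminary estimates. Sections 3, 4 and 5 carry out the three steps. The proofs of Lemma 2.3 and Proposition 3.1, which concern only the environment, are deferred to Section 6. In Section 7 we compute $\lambda$ in an example, and answer the question on concentration with which [13] ends.

The letters $c$ and $C$ denote positive finite constants that may change from line to line.

**2. Preliminaries.** Throughout, $h$ runs over large powers of $2$, so that $h^{-c}$ is summable. We set

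$$\delta:=h^{1/20},\qquad w:=\lfloor h^{1/2}\rfloor,\qquad \varepsilon:=e^{-\delta/8}.$$

2.1. *Crossings.* Edge $j$ is the edge $\{j,j+1\}$. Let $N(n,j)$ be the number of its crossings, in either direction, during the first $n$ steps. Then

$$\sum_jN(n,j)=n,\qquad |2\xi(n,x)-N(n,x-1)-N(n,x)|\le2.\tag{2.1}$$

Put $\ell(n,j):=e^{V(j)}N(n,j)$. Let $M(i,j)$ be the maximum of $V$ between $i$ and $j$, endpoints included.

LEMMA 2.1. *Almost surely, for all large $h$, all distinct $i,j\in[-h^3,h^3]$ and all $n$:*

(a) *if edge $i$ is first crossed before edge $j$, and $N(n,j)\ge1$, then $\ell(n,i)\ge e^{M(i,j)-\delta}$;*

(b) *if $\ell(n,i)\ge e^{M(i,j)+\delta}$, then $|\ell(n,j)/\ell(n,i)-1|\le e^{-\delta/5}$.*

PROOF. Fix a recurrent environment. By symmetry take $i<j$. Write $M=M(i,j)$ and $\rho:=\sum_{x=i}^je^{V(x)}$, so that $e^M\le\rho\le3h^3e^M$.

Regard each entrance into $\{i+1,\dots,j\}$ through edge $i$ as a trial, which succeeds if the walk leaves this set through edge $j$. The trials are independent, with success probability $p_i=e^{V(i)}/\rho$ ([17], formula (2.1.4)). Let $B_i(m)$ count the successes in the first $m$ trials, and let $U_i(n)$ count the trials begun by time $n$. Define $p_j=e^{V(j)}/\rho$, $B_j$ and $U_j$ symmetrically. Successes of the two kinds alternate, so

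$$|B_i(U_i(n))-B_j(U_j(n))|\le1,\qquad |N(n,i)-2U_i(n)|\le1,\qquad |N(n,j)-2U_j(n)|\le1.\tag{2.2}$$

Outside an event of probability $e^{-\delta}$, the first $\lfloor e^{M-\delta-V(i)}\rfloor$ trials at $i$ all fail. The hypothesis of (a) requires a success among the first $U_i(n)\le N(n,i)$ trials. This gives (a).

For (b), let $m_i:=\lceil e^{3\delta/4}/p_i\rceil$. Doob's inequality for the reversed martingale $B_i(m)/m$ shows that, outside an event of probability $e^{-\delta/4}$,

$$|B_i(m)-p_im|\le e^{-\delta/4}p_im\qquad\text{for all }m\ge m_i.$$

The same holds at $j$. The hypothesis of (b) gives $p_iN(n,i)=\ell(n,i)/\rho\ge e^\delta/(3h^3)$. Hence $U_i(n)\ge m_i$. By (2.2), $B_j(U_j(n))>B_j(m_j)$, so $U_j(n)\ge m_j$ as well. Therefore $p_jN(n,j)=(1+O(e^{-\delta/4}))\,p_iN(n,i)$, which gives (b).

There are $O(h^6)$ pairs $(i,j)$, and the Borel–Cantelli lemma concludes the proof. $\square$

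2.2. *Ladder excursions.* Let $S$ be a centered random walk with finite nonzero variance, started at $v\ge0$ under $P_v$. Let $\zeta$ be the first $x\ge1$ with $S_x<0$ (strict killing), or with $S_x\le0$ (weak killing). Put $T_y:=\min\{x\ge0:S_x\ge y\}$. For either killing rule,

$$c\,\frac{1+v}y\le P_v\{T_y<\zeta\}\le C\,\frac{1+v}y,\qquad 0\le v\le y,\ y\ge1,\tag{2.3}$$

$$P_0\{\zeta>x\}\le\frac C{x^{1/2}},\qquad P_v\{\zeta>x,\ S_x\le y\}\le C\,\frac{(1+v)(1+y)^2}{x^{3/2}},\qquad x\ge1,\ y\ge0.\tag{2.4}$$

See Theorem 5.1.7 of [12] for (2.3), and Section 2.2 of [2], in particular Lemma 2.2, for (2.4).

The function $u(v):=v-E_v(S_\zeta)$ is harmonic for the killed walk, and $c(1+v)\le u(v)\le C(1+v)$. The conditioned law $P_v^\uparrow$ has density $\mathbf 1_{\{\zeta>m\}}u(S_m)/u(v)$ with respect to $P_v$ on the first $m$ steps [5]. From (2.4) and Doob's $L^2$ inequality, respectively,

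$$\sup_{v\ge0}P_v^\uparrow\{S_x\le y\}\le C\frac{(1+y)^3}{x^{3/2}},\qquad P_0^\uparrow\Big\{\max_{x\le m}S_x\ge y\Big\}\le\frac{Cm}y\quad(y\ge1\text{ in the second bound}).\tag{2.5}$$

Write $V_\pm(x):=V(\pm x)$ for $x\ge0$. We use strict killing for $V_+$ and weak killing for $V_-$. The right and left halves of $\widetilde V$ are independent and have the corresponding laws $P_0^\uparrow$.

On each side, let $0=t_0<t_1<\cdots$ be the descending ladder times of $V_\pm$, strict for $V_+$ and weak for $V_-$. The points $\pm t_i$ are the *ladder points*. The *excursions*

$$\big(V_\pm(t_i+x)-V_\pm(t_i),\ 0\le x\le t_{i+1}-t_i\big),\qquad i\ge0,$$

are i.i.d., and the two sides are independent. The maximum of excursion $i$ is its *height* $H_i$, also written $H(b)$ for $b=\pm t_i$. By (2.3), $c/y\le P\{H_i\ge y\}\le C/y$ for $y\ge1$. The *drop* $V_\pm(t_i)-V_\pm(t_{i+1})$ has a finite positive mean.

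We use Tanaka's theorem [16]; for weak ladder times, see Lemma 2.6 of [1] and its proof. It says that concatenating the time reversals of independent excursions of $V_+$ produces the left half of $\widetilde V$, and that doing so for $V_-$ produces the right half.

2.3. *Shapes.* The *window* of a ladder point $b$ is the set of edges $\Lambda(b):=\{b-w,\dots,b+w\}$. Its *shape* is $\theta_b(x):=V(b+x)-V(b)$, $|x|\le w$. Let $\Theta$ be the restriction of $\widetilde V$ to $[-w,w]$, and let $\Theta'$ be an independent copy.

For $y\ge h$, let $D_i(y)$ be the event that $H_i\ge y$ and that excursion $i$ stays below $h$ during its first $w$ steps. If $i\ge w$, then on $D_i(y)$ the shape at $\pm t_i$ depends only on excursions $i-w,\dots,i$.

LEMMA 2.2. *For $i\ge w$, $b=\pm t_i$ and every Borel set $A$,*

$$P\{\theta_b\in A,\ D_i(h)\}\le\frac Ch\,P\{\Theta\in A\},\qquad P\{\theta_b\in A,\ D_i(7h)\}\ge\frac ch\,P\{\Theta\in A,\ \max\Theta<h\}.$$

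PROOF. By Tanaka's theorem, the half of $\theta_b$ facing the origin has exactly the law of the corresponding half of $\Theta$. It is independent of excursion $i$. Now condition on the first $w$ steps $S_1,\dots,S_w$ of excursion $i$, on the event $\{\zeta>w,\,T_h>w\}$. By (2.3), the probabilities of reaching $h$ and of reaching $7h$ before being killed both lie between $cu(S_w)/h$ and $Cu(S_w)/h$. The claim follows from the definition of $P_0^\uparrow$. $\square$

For a shape $\theta\ge0$ with $\theta(0)=0$, put

$$R(\theta):=\frac{2\sum_{|x|\le w}e^{-\theta(x)}}{\max_{-w<x\le w}[e^{-\theta(x-1)}+e^{-\theta(x)}]}\in[2,6w].$$

Put also $W_1(\theta,\theta'):=1+R(\theta)/R(\theta')$ and $W_2(\theta,\theta'):=R(\theta)+R(\theta')$.

LEMMA 2.3. (a) *We have $0<\lambda<\infty$ and $\operatorname{ess\,inf}R=r$.*

(b) *For $j\in\{1,2\}$, $t\in\mathbb R$ and $|s|\le2\varepsilon$,*

$$|P\{W_j(\Theta,\Theta')>t+s\}-P\{W_j>t\}|\le Ch^{-c}.$$

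The proof is in Section 6.2.

**3. Step A: good environments.** Let $J:=\lceil\delta h\rceil$. A ladder point $\pm t_i$ with $i<J$ is *deep* if $H_i\ge h$, and is a *barrier* if $H_i\ge7h$. A deep point is *accessible* if no barrier on its side has a smaller index.

Let $E(h)$ be the event that the following conditions hold, together with their mirror images for the negative side.

(E1) We have $t_J<h^3$, and there is a positive barrier.

(E2) Every deep point $b=t_i$ satisfies $i\ge2w$ and $\max\theta_b<h$. The indices of distinct positive deep points differ by more than $w$.

(E3) Let $b=t_i$ be deep. Then $V(x)>V(b)+10\delta$ for $0\le x<b-w$. The same inequality holds whenever $b+w<x<y<t_{i+1}$ for some $y$ with $V(y)\ge V(b)+h$.

(E4) Deep points $b<0<b'$ satisfy $|V(b)-V(b')|>10\delta$.

(E5) There are no deep points $b_1<b_2\le b$, with $b_2>0$, such that

$$\big|[V(b)+H(b)-V(b_2)]-[M(b_1,b_2)-V(b_1)]\big|\le6\delta.$$

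PROPOSITION 3.1. *We have $P\{E(h)^c\}\le Ch^{-1/20}$. In particular, almost surely $E(h)$ holds for all large $h$.*

The proof is in Section 6.1. We record some consequences of $E(h)$.

By (E2), the window of a deep point lies on one side of the origin and does not touch it, and $0\le\theta_b<h$. Let $0<b<b'$ be deep. The excursion at $b$ contains a point $y>b+w$ with $V(y)\ge V(b)+h\ge V(b')+h$. This point is not in $\Lambda(b')$, so $y<b'-w$. Hence the two windows are separated by an edge, and (E3) gives $V(b)>V(b')+10\delta$. Together with (E4), this shows:

(3.1) *The potentials of distinct deep points differ by more than $10\delta$. Of two deep points on the same side, the one nearer the origin has the higher potential.*

**4. Step B: two valleys.** The intervals $[e^{2h},e^{6h}]$ cover all large times. We work with $h$ so large that $E(h)$ and the conclusions of Lemma 2.1 hold, and that $|V(-1)|\le\delta$.

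4.1. *The local times.*

PROPOSITION 4.1. *Almost surely, for all large $h$ and all $n\in[e^{2h},e^{6h}]$, there is a set $\mathbb B(n)$ of one or two accessible deep points with the following properties. For $b\in\mathbb B(n)$ and $j\in\Lambda(b)$,*

$$N(n,b)\ge ne^{-2\delta},\qquad N(n,j)=(1+O(e^{-\delta/5}))\,N(n,b)\,e^{-[V(j)-V(b)]}.\tag{4.1}$$

*The edges outside these windows are crossed at most $3h^3e^{-\delta}n$ times in total.*

PROOF. Let $b$ be the first positive barrier, and let $d^+$ be the first point after $b$ with $V(d^+)\ge V(b)+7h$. If edge $d^+$ had been crossed by time $n$, Lemma 2.1(a) would give $N(n,b)\ge e^{7h-\delta}>n$. So it has not been crossed. The same holds for the analogous edge $d^-<0$. In particular, fewer than $3h^3$ edges have been crossed.

Call edge $i$ *heavy* if $N(n,i)\ge ne^{-\delta}$. A heavy edge exists, and each satisfies $\ell(n,i)\ge e^{V(i)+2h-\delta}$. By Lemma 2.1(b), for heavy $i$ and $|j|\le h^3$,

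$$M(i,j)\le V(i)+h\quad\Longrightarrow\quad|\ell(n,j)/\ell(n,i)-1|\le e^{-\delta/5}.\tag{4.2}$$

We first show that every heavy edge $i$ lies in the window of an accessible deep point. Suppose $i\ge0$, and let $y$ be the first point after $i$ with $V(y)\ge V(i)+h$. Then $y\le d^+$, since otherwise (4.2) would give $\ell(n,d^+)>0$.

For $i<j<y$, (4.2) gives $\ell(n,j)\ge\ell(n,i)/2$. For $0\le j<i$, Lemma 2.1(a) gives $\ell(n,j)\ge e^{M(i,j)-\delta}$. By Lemma 2.1(b), either $\ell(n,i)<e^{M(i,j)+\delta}$ or $\ell(n,j)\ge\ell(n,i)/2$. In all cases $\ell(n,j)\ge e^{-2\delta}\ell(n,i)$. Since $N(n,j)\le n$ and $i$ is heavy, we get $V(j)\ge V(i)-3\delta$ for $0\le j\le y$.

Let $b$ be the last ladder point in $[0,y]$. Then $V(b)=\min_{[0,y]}V$, so

$$V(b)\le V(i)\le V(b)+3\delta,\qquad V(y)\ge V(b)+h.$$

Thus $b$ is deep and accessible, and (E3) forces $i\in\Lambda(b)$. For $i<0$ the argument is the same, except that it does not cover $j=0$. As $|V(-1)|\le\delta$, this only changes $3\delta$ into $4\delta$.

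Define $\mathbb B(n)$ as the set of accessible deep points whose window contains a heavy edge. Since $0\le\theta_b<h$, (4.2) applies to that edge and every other edge of the window. This gives (4.1). The bound outside the windows is immediate.

It remains to show that $\#\mathbb B(n)\le2$. We claim that for $b,b'\in\mathbb B(n)$ with $V(b)>V(b')$,

$$|M(b,b')-V(b)-\log n|\le3\delta.\tag{4.3}$$

Indeed, $ne^{V(b)-2\delta}\le\ell(n,b)\le ne^{V(b)}$, so (3.1) gives $\ell(n,b')\le e^{-8\delta}\ell(n,b)$. Lemma 2.1(b) then forces $\ell(n,b)<e^{M(b,b')+\delta}$. Lemma 2.1(a), applied to whichever of the two edges was crossed first, gives $\ell(n,b)\ge e^{M(b,b')-\delta}$. This proves (4.3).

Suppose that $b_1,b_2,b_3\in\mathbb B(n)$ and $V(b_1)>V(b_2)>V(b_3)$. If $b_2$ and $b_3$ are on opposite sides, then $b_1$ lies between them by (3.1). Hence

$$M(b_2,b_3)\ge M(b_1,b_3)\ge\log n+V(b_1)-3\delta>\log n+V(b_2)+7\delta,$$

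contrary to (4.3).

If they are on the same side, say the positive one, then $b_1<b_2<b_3$. By (4.3), $M(b_2,b_3)>V(b_2)+h$. This maximum therefore equals $V(b)+H(b)$ for some deep $b\in[b_2,b_3)$. Now (4.3), for the pairs $(b_1,b_2)$ and $(b_2,b_3)$, contradicts (E5). $\square$

For $b\in\mathbb B(n)$, put

$$a_b:=\tfrac12N(n,b)\max_{-w<x\le w}[e^{-\theta_b(x-1)}+e^{-\theta_b(x)}].$$

Then (2.1) and Proposition 4.1 give, with $\max\varnothing=0$,

$$\max_{x\in\mathbb Z_\pm}\xi(n,x)=\max_{b\in\mathbb B(n)\cap\mathbb Z_\pm}a_b+O(ne^{-\delta/6}),\tag{4.4}$$

$$\xi(n,\mathbb Z_\pm)=\sum_{b\in\mathbb B(n)\cap\mathbb Z_\pm}R(\theta_b)a_b+O(ne^{-\delta/6}),\qquad \xi(n,0)=O(ne^{-\delta/6}).\tag{4.5}$$

Since $R(\theta_b)\le6w$, we have $\max_ba_b\ge n/(13w)$. The error terms thus change the ratios below by less than $\varepsilon=e^{-\delta/8}$, and we obtain the following. Here $b^+$ and $b^-$ denote a positive and a negative point.

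COROLLARY 4.2. *In the setting of Proposition* 4.1, *$0\notin\mathbb V(n)$, and:*

(a) *$n/\xi^*(n)<\sum_{b\in\mathbb B(n)}R(\theta_b)+\varepsilon$.*

(b) *If $\mathbb V(n)$ meets $\mathbb Z_-$, then either $n/\xi(n,\mathbb Z_-)<1+\varepsilon$, or $\mathbb B(n)=\{b^+,b^-\}$ and $n/\xi(n,\mathbb Z_-)<W_1(\theta_{b^+},\theta_{b^-})+\varepsilon$.*

(c) *If the maxima of $\xi(n,\cdot)$ over $\mathbb Z_+$ and $\mathbb Z_-$ differ by at most $1$, then $\mathbb B(n)=\{b^+,b^-\}$ and*

$$\Big|\frac n{\xi(n,\mathbb Z_-)}-W_1(\theta_{b^+},\theta_{b^-})\Big|<\varepsilon,\qquad\Big|\frac n{\xi^*(n)}-W_2(\theta_{b^+},\theta_{b^-})\Big|<\varepsilon.$$

4.2. *The convergence halves of Theorem* 1.3. We claim that for every Borel set $A$,

$$P\{E(h),\ (\theta_b,\theta_{b'})\in A\text{ for some distinct accessible deep }b,b'\}\le C\,P\{(\Theta,\Theta')\in A\}.\tag{4.6}$$

Fix the sides and the indices $i,i'$ of $b,b'$. By (E2), we need only consider indices at least $2w$ whose blocks of excursions $[i-w,i]$ and $[i'-w,i']$ are disjoint, and we may impose $D_i(h)$ and $D_{i'}(h)$. Accessibility requires at least $\max(i,i')-2w-2$ specified excursions outside these blocks to have height less than $7h$. By independence and Lemma 2.2, the pair contributes at most

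$$Ch^{-2}e^{-c\max(i,i')/h}\,P\{(\Theta,\Theta')\in A\}.$$

Summing over $i,i'$ proves (4.6). In the same way, the probability that $E(h)$ holds and some accessible deep point has its shape in a given set is at most $C$ times the probability that $\Theta$ lies in that set.

The substitution $t=\exp(e^s)$ and monotonicity show that, for any $a>0$ and any integer $q\ge1$,

$$\mathcal I_j(f)<\infty\quad\Longleftrightarrow\quad\sum_{k\ge1}P\{W_j>f(\exp(a2^{qk}))\}<\infty.\tag{4.7}$$

Suppose that $\mathcal I_j(f)<\infty$. Then $f\to\infty$, because $W_j$ is unbounded by Lemma 2.3(a). By (4.7) and Lemma 2.3(b),

$$\sum_hP\{W_j(\Theta,\Theta')>f(e^{2h})-\varepsilon\}<\infty.$$

By (4.6) and the Borel–Cantelli lemma, almost surely for large $h$, all pairs of distinct accessible deep points satisfy $W_j(\theta_b,\theta_{b'})\le f(e^{2h})-\varepsilon$. When $j=2$, the same bound holds for each single $R(\theta_b)$. Parts (a) and (b) of Corollary 4.2 now give the convergence halves of (1.3) and (1.2), the latter under the weaker condition $\mathbb V(n)\cap\mathbb Z_-\neq\varnothing$.

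**5. Step C: a change of favorite side.** Let

$$\Delta(n):=\max_{x\in\mathbb Z_-}\xi(n,x)-\max_{x\in\mathbb Z_+}\xi(n,x).$$

PROPOSITION 5.1. *Let $(A_h)$ be Borel sets of pairs of shapes. Suppose that for every integer $q\ge1$, the series $\sum P\{(\Theta,\Theta')\in A_h\}$ diverges when $h$ runs over the powers of $2^q$. Then almost surely, for infinitely many $h$, there is $n\in[e^{2h},e^{6h}]$ such that*

$$\Delta(n)=1,\qquad\mathbb V(n)\subset\mathbb Z_-,\qquad\mathbb B(n)=\{b^+,b^-\},\qquad(\theta_{b^+},\theta_{b^-})\in A_h.$$

Let $G(h)$ be the event that the first deep points $b^+$ and $b^-$ on the two sides are barriers, that $(\theta_{b^+},\theta_{b^-})\in A_h$, and that

$$-4h\le V(b^+)\le-2h,\qquad V(b^-)\le-5h,\qquad M(0,b^+)\le\frac h4,\qquad\frac h2\le M(b^-,0)\le h.$$

We show first that $G(h)$ produces the required time, and then that it occurs infinitely often.

5.1. *The walk on $G(h)$.* The only accessible deep points are $b^\pm$. Put $n_1:=\lceil e^{2h}\rceil$ and $n_2:=\lfloor e^{6h}\rfloor$.

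Suppose that $b^-\in\mathbb B(n_1)$. Lemma 2.1(a) gives $\ell(n_1,-1)\ge e^{h/2-\delta}$. Since $M(-1,b^+)\le h/4$, Lemma 2.1(b) gives $N(n_1,b^+)\ge\frac12e^{5h/2-\delta}>n_1$, which is impossible.

Suppose that $b^+\in\mathbb B(n_2)$. Then $\ell(n_2,b^+)\ge n_2e^{-4h-2\delta}\ge e^{M(b^-,b^+)+\delta}$. Lemma 2.1(b) gives

$$N(n_2,b^-)\ge\tfrac12N(n_2,b^+)e^{V(b^+)-V(b^-)}\ge\tfrac12n_2e^{h-2\delta}>n_2,$$

which is also impossible.

Hence $\mathbb B(n_1)=\{b^+\}$ and $\mathbb B(n_2)=\{b^-\}$. By (4.4), $\Delta(n_1)<0<\Delta(n_2)$. Since $\Delta$ changes by at most $1$ per step, it equals $1$ at some $n\in[n_1,n_2]$. By Corollary 4.2, this $n$ has all the required properties.

5.2. *The event $G(h)$ occurs infinitely often.* Call a block of consecutive excursions *mild* if all its heights are less than $h/4$ and its total drop is at most $h/4$. By (2.3) and Markov's inequality, a block of $m$ excursions fails to be mild with probability at most $Cm/h$.

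Fix $\gamma\in(0,1)$ with $C\gamma\le\frac12$, and put $g=g(h):=\lfloor\gamma h\rfloor$. Let $F_1(h)$ be the event that excursions $0,\dots,g-1$ form a mild block on each side. Then $P\{F_1(h)^c\}\le2C\gamma$.

Let $\kappa^+$ be the first index with $V_+(t_{\kappa^+})\le V_+(t_g)-2h$. Let $\kappa^-$ be the first index with $V_-(t_{\kappa^-})\le V_-(t_g)-5h$. For a constant $K$, let $F_2(h)$ be the event that $\kappa^\pm\le Kh$ and that:

- on the positive side, excursions $g,\dots,\kappa^+-1$ have heights less than $h/4$ and total drop at most $3h$;
- on the negative side, excursions $g,\dots,\kappa^--1$ have heights less than $h$, and $V_-$ reaches $V_-(t_g)+3h/4$ during them.

The last two conditions concern $V_\pm$ between $t_g$ and a first passage time. By Donsker's theorem, their probability is bounded away from $0$. By the law of large numbers for the drops, $P\{\kappa^\pm\le Kh\}\to1$ if $K$ is large. Thus $P\{F_2(h)\}\ge c$.

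Let $F_3(h)$ be the event that $F_2(h)$ holds and that there are $i^\pm\in[w,g]$ with the following properties. On each side, the $i^\pm-w$ excursions starting from index $\kappa^\pm$ form a mild block, the next $w$ form a mild block, and $D_{\kappa^\pm+i^\pm}(7h)$ holds. Moreover, the shapes at the two points $\pm t_{\kappa^\pm+i^\pm}$ form a pair in $A_h$.

Adding up drops and heights shows that $F_1(h)\cap F_3(h)\subset G(h)$.

Different pairs $(i^+,i^-)$ give disjoint events. Fix one, and use the strong Markov property of the excursion sequences at $\kappa^\pm$. The two first blocks are mild with probability at least $1/4$, independently of the remaining conditions. By Lemma 2.2 and (2.5), the conditions on $D$ and on the shapes hold with probability at least

$$ch^{-2}\big(P\{(\Theta,\Theta')\in A_h\}-Cw/h\big).$$

Requiring the second blocks to be mild removes at most $Ch^{-2}w/h$. Summing over $(i^+,i^-)$, we obtain

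$$P\{F_3(h)\}\ge c\gamma^2\big(P\{(\Theta,\Theta')\in A_h\}-Ch^{-1/2}\big).\tag{5.1}$$

The event $F_3(h)$ depends only on excursions with indices in $[g,(K+1)h]$. Choose $q$ with $\gamma2^q>K+2$, and put $h_k:=2^{qk}$ and $\pi_k:=P\{F_3(h_k)\}$. By (5.1), $\sum_k\pi_k=\infty$.

The excursions with indices less than $g(h_k)$ determine $F_1(h_k)$ and all events of earlier scales, and they are independent of $F_3(h_k)$. By Lévy's conditional Borel–Cantelli lemma, $G(h_k)$ occurs infinitely often, almost surely on the event $\{\sum_k\pi_k\mathbf 1_{F_1(h_k)}=\infty\}$. On the complement of this event,

$$\frac{\sum_{k\le m}\pi_k\mathbf 1_{F_1(h_k)^c}}{\sum_{k\le m}\pi_k}\to1\qquad(m\to\infty).$$

By Fatou's lemma, the complement has probability at most $2C\gamma$. The definition of $G(h)$ does not involve $\gamma$, so letting $\gamma\to0$ proves Proposition 5.1.

5.3. *End of the proofs of Theorems* 1.3 *and* 1.2. Suppose that $\mathcal I_j(f)=\infty$, and take

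$$A_h:=\{(\theta,\theta'):W_j(\theta,\theta')>f(e^{6h})+\varepsilon\}.$$

By (4.7) and Lemma 2.3(b), Proposition 5.1 applies. At the times it provides, $\mathbb V(n)\subset\mathbb Z_-$. Corollary 4.2(c) gives $n/\xi(n,\mathbb Z_-)>f(n)$ if $j=1$, and $n/\xi^*(n)>f(n)$ if $j=2$. Theorem 1.3 is proved.

Now take $f(t)=s^{-1}\log\log\log t$ for large $t$, where $s>0$. Then $\mathcal I_j(f)<\infty$ if and only if $E(e^{sW_j})<\infty$. For $j=2$, this holds when $s<\lambda$ and fails when $s>\lambda$. For $j=1$, it holds when $s<r\lambda$, because $R'\ge r$. It fails when $s>r\lambda$, because then $P\{s/R'>\lambda\}>0$. Theorem 1.2 follows.

**6. Proofs of the estimates on the environment.**

6.1. *Proof of Proposition* 3.1. We bound the probability that each condition fails; the mirror images are treated identically. Each excursion has height at least $h$ with probability at most $C/h$. So the number of deep points has mean $O(\delta)$ and second moment $O(\delta^2)$.

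(E1) There is no positive barrier with probability at most $e^{-c\delta}$. By (2.4), $P\{t_J\ge h^3\}\le Jh^{-3}E(t_1\wedge h^3)\le C\delta h^{-1/2}$.

(E2) A deep index below $2w$ has probability at most $Cw/h$. Two deep indices within distance $w$ have probability at most $CJw/h^2$.

Fix $i\ge2w$. By Kolmogorov's inequality, $V$ rises by $h$ within $w$ steps after $t_i$ with probability at most $Cw/h^2$. By Tanaka's theorem and (2.5), the probability that $t_i$ is deep and that the other half of its shape reaches $h$ is also at most $Cw/h^2$. The total is $O(\delta w/h)$.

(E3) Fix $i$. By Tanaka's theorem and (2.5), the first requirement fails with probability at most $(C/h)\sum_{x>w}\delta^3x^{-3/2}$. By (2.4), the Markov property and (2.3), the second fails with probability at most $C\sum_{x>w}\delta^2x^{-3/2}\cdot\delta/h$. Summing over $i<J$ gives $C\delta^4w^{-1/2}\le Ch^{-1/20}$.

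(E4) The expected number of $i$ for which $V(t_i)$ lies in a given interval of length $20\delta$ is at most $C\delta$, by subadditivity of the renewal function. Also, $H_i$ is independent of $V(t_i)$. Conditioning on the negative side gives the bound $C\delta^2/h$.

(E5) For $y\ge h$,

$$P\{y\le H_i\le y+12\delta\}\le C\delta/h^2.$$

Indeed, the excursion must reach $y$, and must then descend to $(-\infty,0]$ without exceeding $y+12\delta$. Apply (2.3) to $S$ and then to $y+12\delta-S$.

Now fix $b=t_i$, and condition on the negative side and on excursions $0,\dots,i-1$. Each choice of $(b_1,b_2)$ confines $H_i$ to a known interval of length $12\delta$. The expected number of choices is $O(\delta^2)$. Summing over $i<J$ gives $C\delta^4/h$. $\square$

6.2. *Proof of Lemma* 2.3. Choose $0<\alpha<\beta$ such that the law of $\eta_0$ charges both $[\alpha,\beta]$ and $[-\beta,-\alpha]$. Increments in these intervals are called *up-steps* and *down-steps*.

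*Part* (a). By (2.5), $E_v^\uparrow(e^{-S_x})\le Cx^{-3/2}$ for $x\ge1$. Hence

$$\sup_{v\ge0}E_v^\uparrow\Big(\sum_{x\ge0}e^{-S_x}\Big)\le C.\tag{6.1}$$

Expanding the power and using the Markov property (Khas'minskii's argument), we bound the $p$th moment of this sum by $p!\,C^p$. Since $R\le2\sum_xe^{-\widetilde V(x)}$, it follows that $\lambda>0$.

Next, ask the right half of $\widetilde V$ to take, for $m$ steps, an up-step when it is at most $\beta$ and a down-step otherwise. This has probability at least $c^m$ and keeps it in $[0,2\beta]$. It implies $R\ge me^{-2\beta}$, so $\lambda<\infty$.

The essential infimum was computed in [10] in the elliptic case; here is a direct argument. Put $c_x:=e^{-\widetilde V(x)}$. Then

$$c_{x+1}\ge\frac{\underline\omega}{1-\underline\omega}\,c_x,\qquad c_{x-1}\ge\frac{1-\overline\omega}{\overline\omega}\,c_x.$$

Fix $x$, and let $z:=c_x/(c_{x-1}+c_x)\in[\underline\omega,\overline\omega]$. Summing two geometric series gives

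$$\frac{2\sum_yc_y}{c_{x-1}+c_x}\ge2z\,\frac{1-\underline\omega}{1-2\underline\omega}+2(1-z)\,\frac{\overline\omega}{2\overline\omega-1}.$$

The right side is affine in $z$, and the smaller of its values at $\underline\omega$ and $\overline\omega$ is $r$. So $R\ge r$.

For the valley rising as steeply as possible in both directions, equality holds at $x=0$ with $z=\overline\omega$, and at $x=1$ with $z=\underline\omega$. With positive probability, the weights $c_x$, $|x|\le m$, are as close as we wish to those of this valley. The remaining sum is small with high probability when $m$ is large, since the expectation in (6.1) tends to $0$ as $v\to\infty$, by dominated convergence. Thus $\operatorname{ess\,inf}R=r$.

*Part* (b). By (2.5), outside an event of probability $C\delta^3w^{-1/2}$, we have $\widetilde V(x)>\delta+2\log|x|$ for all $|x|\ge w$. Then $\sum_{|x|\ge w}c_x\le e^{-\delta}$. So $R$ and $R(\Theta)$ have the same denominator, and $0\le R-R(\Theta)\le2e^{-\delta}$. Consequently $|W_j-W_j(\Theta,\Theta')|\le\varepsilon$ outside an event of probability $Ch^{-c}$.

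It remains to prove that $\sup_tP\{|W_j-t|\le3\varepsilon\}\le Ch^{-c}$. Condition on $R'$ and note that $P\{R'>h\}\le C/h$. It then suffices to apply, with $y=\delta/10$, the estimate

$$\sup_tP\{|R-t|\le e^{-y}\}\le Cy^{-1/4}\qquad(y\text{ large}).\tag{6.2}$$

To prove (6.2), put $m:=\lfloor y^{1/2}\rfloor$. Call an integer $k\in(m,2m]$ *free* if $\beta+1\le\widetilde V(2k-2)\le y/2$ and steps $2k-1$ and $2k$ of $\widetilde V$ are an up-step and a down-step, in either order.

By (2.5), the condition on $\widetilde V(2k-2)$ holds for all these $k$ outside an event of probability $C(m^{-1/2}+m/y)$. For the unconditioned walk, the condition on the steps holds for at least $cm$ values of $k$ outside an event of probability $e^{-cm}$. By the Cauchy–Schwarz inequality, the same is true for $\widetilde V$ outside an event of probability $Cm^{1/2}e^{-cm/2}$. So there are at least $cm$ free indices, except with probability $Cy^{-1/4}$.

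Exchanging the two steps at a free index changes only $\widetilde V(2k-1)$. It preserves the set of free indices. It also preserves the law of $\widetilde V$, since the density defining $P_0^\uparrow$ is unchanged. The values at $2k-2$, $2k-1$ and $2k$ are at least $1$ before and after the exchange. As $2/e<1$, the denominator of $R$ is unchanged, and $R$ changes by at least $ce^{-y/2}>2e^{-y}$.

Condition on everything except the orders of the free pairs. Then $R$ is a constant plus a sum of independent variables, one for each free index, each uniform on two values more than $2e^{-y}$ apart. By the Littlewood–Offord lemma of Erdős [8], a sum of $\nu$ such variables lies in a given interval of length $2e^{-y}$ with probability at most $2^{-\nu}\binom\nu{\lfloor\nu/2\rfloor}\le\nu^{-1/2}$. Taking $\nu\ge cm$ proves (6.2). $\square$

**7. Two remarks.**

7.1. *The constant $\lambda$ in an example.* We have no closed formula for $\lambda$ in general. Suppose, however, that $\eta_0=\pm\log z$ with equal probabilities, where $0<z<1$. Define $\varphi_s$ by

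$$\varphi_s(-1)=0,\qquad\varphi_s(0)=1,\qquad\varphi_s(j+1)+\varphi_s(j-1)=2e^{-sz^j}\varphi_s(j)\quad(j\ge0).$$

The second difference of $\varphi_s$ at $j$ is $O(z^j)|\varphi_s(j)|$, locally uniformly in $s\in\mathbb C$. By Gronwall's lemma, $\Phi(s):=\lim_j\varphi_s(j)/j$ exists and is entire. Let $s_0$ be its smallest positive zero. We claim that

$$\lambda=\frac{1+z}2\,s_0,\qquad r\lambda=\frac{1+z}{1-z}\,s_0.$$

Let $(Q_x)$ be simple random walk from $0$ conditioned to stay nonnegative, and put $\Sigma:=\sum_{x\ge0}z^{Q_x}$. Then $R$ has the law of $2(\Sigma+z\Sigma')/(1+z)$, where $\Sigma'$ is an independent copy of $\Sigma$. For $s\le0$, the process

$$\frac{\varphi_s(Q_m)}{Q_m+1}\exp\Big(s\sum_{x<m}z^{Q_x}\Big)$$

is a bounded martingale. Hence $E(e^{s\Sigma})=1/\Phi(s)$. The abscissa of convergence of the Laplace transform of a positive measure is a singular point, so it equals $s_0$. The claim follows, since $r=2/(1-z)$.

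7.2. *Concentration.* Fix $a\in(0,1)$, and let

$$Y_n:=\min\{k\ge0:\xi(n,[x-k,x+k])\ge an\text{ for some }x\}.$$

The lower limit of $Y_n$ was studied by Andreoletti [3, 4]. Shi and Zindy [13] showed that $\limsup_nY_n/\log\log\log n>0$, and asked whether this upper limit is finite. It is not.

PROPOSITION 7.1. *Under* (1.1), *for each $a\in(0,1)$ there is $c>0$ such that, almost surely, $Y_n\ge(\log\log n)^c$ for infinitely many $n$.*

PROOF. Let $y$ be a large integer. Call a shape $\theta$ *spread* if any $y$ consecutive points carry at most a fraction $a/2$ of the total weight $\sum_xe^{-\theta(x)}$.

A *cycle* starts at a level in $[0,\beta]$ and has three parts. It first takes up-steps until it exceeds $\log y$. It then takes $y$ steps without going below the level just reached, ending at most $C$ above that level. Finally, it takes down-steps until it returns to $(0,\beta]$.

For a suitable $C$, the middle part has probability at least $cy^{-3/2}$ ([2], Lemma 2.5). The other two parts have $O(\log y)$ steps. So a cycle has probability at least $y^{-C}$, also under the conditioned law. Its length lies between $y$ and $2y$. Its weight lies between $e^{-\beta}$ and a constant $K$.

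Ask the right half of $\widetilde V$ to begin with $m$ cycles. By (6.1), after enlarging $K$, the rest of the right half and the whole left half both have weight at most $K$ with conditional probability at least $1/4$. Any $y$ consecutive points meet at most two of these $m+2$ pieces. Thus $\Theta$ is spread, provided that $m\ge4Ke^\beta/a$ and $w\ge2my$.

Fix such an $m$, and let $A_h$ be the set of pairs of spread shapes. Then $P\{(\Theta,\Theta')\in A_h\}\ge y^{-C'}$ for some $C'=C'(a)$. For $h=2^k$, choose $y:=\lfloor k^{1/C'}\rfloor$, so that Proposition 5.1 applies.

At the times it provides, Proposition 4.1 shows that any $y$ consecutive edges have been crossed at most $(a/2+o(1))n$ times. Hence $Y_n\ge y/2-1$. Since $k$ is of order $\log\log n$, the result follows. $\square$

We do not claim that the exponent obtained in this proof is optimal.
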